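# Farkas certificates and witnessing subsystems: a proof with one square matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funke, Jantsch and Baier proved that a subsystem of a Markov decision process witnesses a lower bound on the minimal or maximal reachability probability exactly when it contains the support of a Farkas certificate, and that the certificate can be taken to be a vertex of the certificate polytope. We give a short proof from the definitions. Conditioning on the first step selects a square matrix $B$, and a maximum principle shows that $B$ has a nonnegative inverse. The two required vertices are then $B^{-1}c$ and $\delta B^{-1}$, where $c$ lists one-step goal probabilities and $\delta$ is the initial distribution.

## 1. The theorem

Let $\mathcal M$ be a finite Markov decision process (MDP) with states $S\cup\{\mathrm{goal},\mathrm{fail}\}$ and initial state $s_0\in S$. The states goal and fail are absorbing and do not belong to $S$. Every state has an enabled action. Let $E$ be the set of enabled pairs $e=(s,\alpha)$ with $s\in S$, and let $P(e,t)$ be the probability that $e$ leads to $t$. Schedulers may randomise and may depend on the whole history. As in [1], we assume:

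**(H)** From every state and under every scheduler, $\{\mathrm{goal},\mathrm{fail}\}$ is reached with positive probability.

**Certificates.** Let $\delta\in\mathbb R^S$ be the unit row vector at $s_0$. Define $A\in\mathbb R^{E\times S}$ and $b\in\mathbb R^E$ by

$$(Az)(s,\alpha)=z(s)-\sum_{t\in S}P(s,\alpha,t)\,z(t),\qquad b(e)=P(e,\mathrm{goal}).$$

For $\lambda\in[0,1]$, the polytopes of Farkas certificates are

$$\mathcal P^{\min}_{\ge0}(\lambda)=\{z\in\mathbb R^S:\ z\ge0,\ Az\le b,\ z(s_0)\ge\lambda\},$$

$$\mathcal P^{\max}(\lambda)=\{y\in\mathbb R^E:\ y\ge0,\ yA\le\delta,\ yb\ge\lambda\}.$$

Here $z$ is a column, $y$ is a row, and inequalities are coordinatewise.

A *vertex* of a polyhedron is the unique maximiser of some linear function on it. In particular, a feasible point is a vertex if it is the only solution of some of the defining inequalities taken as equations. To see this, write those inequalities in the form $a_i\cdot w\le\beta_i$ and add them.

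**Subsystems.** For $R\subseteq E$, let $U\subseteq S$ be the set of states that occur in pairs of $R$. The subsystem $\mathcal M_R$ has states $U\cup\{\mathrm{goal},\mathrm{fail}\}$, each with the same enabled actions as in $\mathcal M$.

- A pair in $R$ keeps its transitions, except that those into $S\setminus U$ are redirected to fail.
- Any other pair at a state of $U$ leads to fail with probability 1.

For $U\subseteq S$, we write $\mathcal M_U$ for $\mathcal M_R$, where $R$ consists of all enabled pairs at states of $U$.

A subsystem is a *witness* for $\Pr^{\min}\ge\lambda$ if the infimum, over its schedulers, of the probability of reaching goal from $s_0$ is at least $\lambda$. Witnesses for $\Pr^{\max}\ge\lambda$ are defined with the supremum. A subsystem that omits $s_0$ is given probability 0. This convention matters only for $\lambda=0$.

**Theorem** (Funke, Jantsch, Baier [1, Theorem 5.4]). *Let $\lambda\in[0,1]$.*

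**I.** *For $U\subseteq S$, the following are equivalent.*

- (1) *$\mathcal M_U$ is a witness for $\Pr^{\min}\ge\lambda$.*
- (2) *Some point of $\mathcal P^{\min}_{\ge0}(\lambda)$ has support contained in $U$.*
- (3) *Some vertex of $\mathcal P^{\min}_{\ge0}(\lambda)$ has support contained in $U$.*

**II.** *For $R\subseteq E$, the following are equivalent.*

- (a) *$\mathcal M_R$ is a witness for $\Pr^{\max}\ge\lambda$.*
- (b) *Some point of $\mathcal P^{\max}(\lambda)$ has support contained in $R$.*
- (c) *Some vertex of $\mathcal P^{\max}(\lambda)$ has support contained in $R$.*

## 2. Previous proofs and what is new

I know of two earlier routes to the theorem.

**The original proof** [1] treats the implications separately.

- For (2)⇒(1) it uses its Lemma 3.1, which rests on a linear programming characterisation of reachability probabilities (its Proposition 2.3). That in turn uses optimal memoryless schedulers, almost-sure absorption in bottom components, and a uniqueness theorem for the optimality equations.
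- For (a)⇒(b) it takes an optimal memoryless scheduler and sums a matrix series. Convergence is shown with the Jordan normal form.
- For (b)⇒(a) it builds a randomised scheduler and evaluates it by a telescoping series with three auxiliary matrices.
- Vertices come from a further argument about faces of polytopes.

**The transfer proof** comes from the later development of the theory by Jantsch [2] and by Baier, Chau and Klüppelholz [3]. I follow the presentation in [3]. Certificates are moved between $\mathcal M$ and the subsystem by restriction and by padding with zeros. One then applies to the subsystem the theorem that a bound holds exactly when it has a certificate.

The transfer is short, but the work lies in the certificate theorem. In [3] that theorem is derived from the characterisation of achievable probabilities by Etessami et al. [4, Theorem 3.2], from [2, Lemma 3.17], and from Farkas' lemma. Vertices need a separate argument on this route too. These works also cover end components or multiple objectives, which I do not treat.

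The fixed point certificates of Chatterjee et al. [5] have elementary soundness proofs, but they are different objects. They do not describe the supports or vertices of $\mathcal P^{\max}(\lambda)$.

**What is new** is the proof, which makes three simplifications.

1. Both parts follow from one square matrix, read off from the subsystem's own probabilities. No certificate theorem and no theorem on optimal schedulers is needed.
2. The proof goes directly from a witness to an explicit vertex. The passage from points to vertices disappears.
3. The implication (b)⇒(a), the longest in [1], becomes the single line $yb\le yAv\le\delta v$.

The proof uses no Farkas lemma, strong duality, fixed point theorem, compactness or matrix series. Its only inputs are conditioning on the first step and the fact that an injective square matrix is invertible.

The individual ingredients are classical. Step 1 below is Bellman's optimality equation [6]. Step 2 is the discrete maximum principle, which says that $B$ is monotone in the sense of Collatz [7]; see also [8]. A maximum argument of this kind is used in [1] to prove boundedness. The line in item 3 is weak duality, and the link between deterministic policies and basic solutions is standard [9, 10]. The two vectors we construct also occur, in essence, as feasible points in [1]. Everything we need is proved below.

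## 3. The proof

In Part I, let $R$ be the set of all enabled pairs at states of $U$, and let $\operatorname{opt}=\min$. In Part II, let $U$ be the set of states occurring in $R$, and let $\operatorname{opt}=\max$.

For $s\in U$, let $v(s)$ be the infimum (Part I) or supremum (Part II), over all schedulers, of the probability of reaching goal from $s$ in $\mathcal M_R$. Put $v=0$ on $S\setminus U$. Then $v\ge0$, and

$$\mathcal M_R\text{ is a witness}\iff v(s_0)\ge\lambda.$$

A subscript $U$ denotes restriction of a vector to $U$.

### Step 1. The matrix

For every $s\in U$,

$$v(s)=\operatorname*{opt}_{\alpha:\,(s,\alpha)\in R}\Big(b(s,\alpha)+\sum_{t\in S}P(s,\alpha,t)\,v(t)\Big).\tag{$*$}$$

Indeed, a scheduler started in $s$ consists of a choice of first action and, for each first step $(\alpha,t)$, a freely chosen continuation scheduler started in $t$. Let $p_{\alpha,t}$ be the probability that this continuation reaches goal. A first action with $(s,\alpha)\in R$ gives probability

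$$b(s,\alpha)+\sum_{t\in U}P(s,\alpha,t)\,p_{\alpha,t}.$$

Taking the infimum or supremum over each of the finitely many continuations replaces $p_{\alpha,t}$ by $v(t)$. Randomising the first action only forms averages. Pairs outside $R$ give probability 0: there are none at $s$ in Part I, and they do not affect the maximum in Part II. This proves $(*)$.

For each $s\in U$, choose a pair $e_s=(s,\alpha_s)\in R$ that attains the optimum in $(*)$. Define

$$B(s,t)=A(e_s,t),\qquad c(s)=b(e_s)\qquad(s,t\in U).$$

If $z$ vanishes outside $U$, then $(Bz_U)(s)=(Az)(e_s)$. By the choice of the $e_s$, we therefore have

$$Bv_U=c.$$

### Step 2. The maximum principle

**Lemma.** *If $d\in\mathbb R^U$ and $Bd\le0$, then $d\le0$. Consequently $B$ is invertible and $B^{-1}\ge0$.*

*Proof.* Suppose that $m=\max d>0$. Extend $d$ by zero to all states of $\mathcal M$, and let $T=\{s:d(s)=m\}\subseteq U$. For $s\in T$, the inequality $(Bd)(s)\le0$ reads

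$$m\le\sum_tP(e_s,t)\,d(t).$$

The right side is an average of numbers that are at most $m$. Hence every successor of $e_s$ lies in $T$. A scheduler that plays $\alpha_s$ at each $s\in T$ never leaves $T$, contradicting (H).

If $Bd=0$, applying the first claim to $d$ and $-d$ gives $d=0$. So $B$ is invertible. Applying it to the negative of each column of $B^{-1}$ gives $B^{-1}\ge0$. ∎

### Step 3. Part I

**(1)⇒(3).** We show that $v$ is the required vertex. It is nonnegative, vanishes outside $U$, and satisfies $v(s_0)\ge\lambda$. The inequality $(Av)(s,\alpha)\le b(s,\alpha)$ holds for $s\in U$ by $(*)$. For $s\notin U$ it holds because $(Av)(s,\alpha)\le v(s)=0$. So $v$ is feasible.

The equations $z(t)=0$ for $t\notin U$ and $(Az)(e_s)=b(e_s)$ for $s\in U$ give $Bz_U=c$. Their only solution is $v$, so $v$ is a vertex.

**(3)⇒(2)** is trivial.

**(2)⇒(1).** Let $z$ be a certificate that vanishes outside $U$. Then $Bz_U\le c=Bv_U$, so $z\le v$ by the Lemma. Hence $\lambda\le z(s_0)\le v(s_0)$.

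### Step 4. Part II

**(a)⇒(c).** Let $x=\delta_UB^{-1}\ge0$. Put $y^*(e_s)=x(s)$ for $s\in U$, and $y^*=0$ on all other pairs. The support of $y^*$ is contained in $R$, and

$$(y^*A)_U=xB=\delta_U,$$

$$(y^*A)(t)=-\sum_{s\in U}x(s)P(e_s,t)\le0\le\delta(t)\qquad(t\in S\setminus U),$$

$$y^*b=\delta_UB^{-1}c=\delta_Uv_U=v(s_0)\ge\lambda.$$

So $y^*$ is feasible.

Since $B$ is invertible, $y^*$ is the only solution of the equations $y(e)=0$ for $e\notin\{e_s:s\in U\}$ and $(yA)_U=\delta_U$. So $y^*$ is a vertex.

**(c)⇒(b)** is trivial.

**(b)⇒(a).** Let $y$ be a certificate that vanishes outside $R$. By $(*)$, $b\le Av$ on $R$. Since $y\ge0$ and $v\ge0$,

$$\lambda\le yb\le yAv\le\delta v=v(s_0).$$

This completes the proof of the Theorem. ∎

## 4. Two consequences

The same construction gives the two results that accompany the Theorem in [1].

### Minimal witnesses

A general subsystem in [1] may also redirect individual transitions to fail. A witness is *minimal* if it has the fewest states among all such subsystems that are witnesses.

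**Corollary** ([1, Corollary 5.5]). *A vertex $z$ of $\mathcal P^{\min}_{\ge0}(\lambda)$ has the largest number of zeros among all vertices if and only if $\mathcal M_{\operatorname{supp}z}$ is a minimal witness.*

*A vertex $y$ of $\mathcal P^{\max}(\lambda)$ has the largest number of zeros among all vertices if and only if $\mathcal M_{\operatorname{supp}y}$ is a minimal witness and $\operatorname{supp}y$ contains exactly one action at each state occurring in it. In that case, playing these actions reaches goal with probability at least $\lambda$.*

*Proof.* Let $w$ be a vertex of either polytope. By the Theorem, $\mathcal M_{\operatorname{supp}w}$ is a witness. Let $n(w)$ be the number of its states in $S$.

Take a minimal witness, let $U$ be its set of states in $S$, and put $k=|U|$. Restoring redirected transitions only adds paths to goal, so $\mathcal M_U$ is also a witness. Step 3 or Step 4 then gives a vertex with at most $k$ nonzero coordinates. On the other hand, every vertex $w$ satisfies

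$$k\le n(w)\le|\operatorname{supp}w|.$$

So $w$ has the largest number of zeros exactly when both inequalities are equalities. The first equality says that the witness is minimal. The second always holds in the min case, and means one action per state in the max case.

In that case every other action of $\mathcal M_{\operatorname{supp}w}$ leads directly to fail. Playing the supported actions therefore attains the maximal probability, which is at least $\lambda$. ∎

### Farkas certificates without Farkas' lemma

Take $U=S$ and $R=E$. For either choice of opt, the vector $y^*$ defined in Step 4 satisfies $y^*\ge0$, $y^*A=\delta$ and $y^*b=v(s_0)$. It follows that

$$\Pr\nolimits^{\min}=\max\{z(s_0):Az\le b\}=\min\{yb:y\ge0,\ yA\ge\delta\},$$

$$\Pr\nolimits^{\max}=\min\{z(s_0):Az\ge b\}=\max\{yb:y\ge0,\ yA\le\delta\}.$$

In each line, $v$ and $y^*$ are feasible and have objective value $v(s_0)$. In the first line, any feasible $z$ has $B(z-v)\le0$, so $z\le v$. Any feasible $y$ has $yb\ge yAv\ge\delta v$. The second line follows with these inequalities reversed.

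These four identities give all the certificate conditions of [1, Table 1], for strict and non-strict bounds. So the single-objective certificate theorem, which the transfer proof takes as its input, is a by-product of the argument above.
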